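# Sharp limit theorems for Johnson–Mehl crystallisation with random growth speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeds are born in $\mathbb R^d$ according to a Poisson process and carry independent growth speeds. A seed starts a crystal only if its location is still vacant. We treat both crystals that may overgrow each other and impenetrable crystals, which must grow around each other. If the speed has a finite moment of order $2d$, then the number of crystals and the crystallised volume in a window of volume $n$ have variance of order $n$ and are asymptotically Gaussian. A moment of order $3d$ gives the rate $n^{-1/2}$ in the Kolmogorov and Wasserstein distances. For the number of crystals neither exponent can be lowered, and with overgrowth heavier tails lead to stable limits. The Gaussian results follow from a general theorem on growth rules in which influence travels no faster than the fastest seed.

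## 1. Introduction

The Johnson–Mehl model describes crystallisation by seeds that appear at random places and times and then expand radially. When all speeds are equal, a seed born inside a crystal never emerges from it, so it does not matter whether such seeds are kept or removed. Central limit theorems in this setting go back to Chiu and Quine [5]; see also [12].

With random speeds the distinction matters. Bhattacharjee, Molchanov and Turin [3] let every seed grow and counted those not covered at birth. They obtained a Gaussian limit with rate $n^{-1/2}$, assuming a finite time horizon, a speed moment of order $7d$, and a condition that makes the variance large. They pointed out that crystallisation requires covered seeds to be removed, and left that model open because of the chains of influence it creates. Trauthwein and Yukich [16, Corollary 6.1] recently proved normal approximation for it, with infinite horizon, when the speed has an exponentially decaying tail. The covered volume under independent growth rates is raised as a further problem in [4, Section 12].

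Even after covered seeds are removed, a fast crystal can pass through a slow one, whereas a real crystal has to go around. The resulting partition is studied in computational geometry as the crystal growth Voronoi diagram [9, 14]. We know of no central limit theorem for it.

We determine the moment thresholds for both models. Gaussian fluctuations of order $\sqrt n$ occur exactly when the speed has a moment of order $2d$, and $3d$ is the critical exponent for the rate $n^{-1/2}$. No condition on the variance is needed.

The difficulty is that a slow seed may decide whether a very fast crystal is born, or whether it gets through a narrow channel. Worst-case bounds on the effect of one seed are therefore too large. We instead add the seeds in order of increasing speed. Each step changes the outcome only near the seeds just added, however long the chains of influence are. This yields a multilevel local dependence structure, in the spirit of [6], whose coarse levels are rarely present. We analyse it with the expansion of [2] and Tikhomirov's differential equation for the characteristic function [15]. The required decay of that function comes from independent local modifications, as in [1, 11].

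We write $d_{\mathrm K}$ for the supremum distance between distribution functions, $d_{\mathrm W}$ for their $L^1$ distance, and $N$ for a standard Gaussian variable. Section 2 contains the definitions and results, Section 3 the decomposition and the variance estimates, and Section 4 the remaining proofs.

## 2. Model and main results

A *seed* $\boldsymbol x=(x,t_x,v_x)\in\mathbb R^d\times\mathbb R_+\times(0,\infty)$ has a location, a birth time and a speed. Its growth region is
$$G_{\boldsymbol x}=\{(y,t):t>t_x,\ |y-x|\le v_x(t-t_x)\}.$$
We say that $\boldsymbol x$ lies in a space-time set if $(x,t_x)$ does.

Let $\eta$ be a Poisson process of seeds with intensity $\mu=\lambda\otimes\theta\otimes\nu$. Here $\lambda$ is Lebesgue measure, $\theta\ne0$ is locally finite, and $\nu$ is a probability measure with moments $\nu_p=\int v^p\,\nu(dv)$. A *configuration* $\mathcal M$ is a set of seeds with speeds in the support of $\nu$, finitely many of which lie in each bounded space-time set. Its seeds of speed at most $u$ form $\mathcal M^u$. The closed ball is $B_r(x)$, and $B_r=B_r(0)$. We first define the two models for finite $\mathcal M$.

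**The overgrowth model.** In order of birth, a seed is *accepted* if it lies in the growth region of no accepted seed. Each accepted seed covers its whole growth region.

**The impenetrable model.** Let $w_1<\dots<w_r$ be the distinct speeds in $\mathcal M$, and put $T_0\equiv\infty$. A *$k$-route* is a $w_k$-Lipschitz path $\gamma:[t_x,t]\to\mathbb R^d$ with $\gamma(t_x)=x$ for a seed $\boldsymbol x$ of speed $w_k$, such that $s\le T_{k-1}(\gamma(s))$ for all $s$. Define
$$T_k(y)=\min\big\{T_{k-1}(y),\ \inf\{t:\text{some $k$-route has }\gamma(t)=y\}\big\}.\tag{2.1}$$
The point $y$ is covered at time $T(y)=T_r(y)$, and $\boldsymbol x$ is *accepted* if $T(x)=t_x$.

We claim no novelty for inserting crystals in order of speed. Although (2.1) mentions only slower obstacles, Lemma 4.1 shows that it has the intended meaning. Crystals start from accepted seeds, never cross material covered earlier, and are stopped only by other crystals.

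Both models fit the following framework. A *statistic* assigns to each configuration $\mathcal M$ with bounded speeds a measure $\Phi_{\mathcal M}$ on $\mathbb R^d\times\mathbb R_+$, measurably and covariantly under spatial translations. We make three assumptions.

**(A)** $\Phi_\varnothing=0$, and $\Phi_{\mathcal M}(A\times[0,t])$ is at most $\lambda(A)$ plus the number of seeds in $A\times[0,t]$.

**(B)** If two configurations have speeds at most $u$ and the same seeds in $(A+B_{ut})\times[0,t]$, then their measures agree on $A\times[0,t]$.

**(C)** One of the following holds.

- **(C1)** For some $a<\infty$, every $\Phi_{\mathcal M}$ is supported by $\mathbb R^d\times[0,a]$.
- **(C2)** The function $\theta([0,t])$ grows at most polynomially, and $\Phi_{\mathcal M}\le\sum_{\boldsymbol x\in\mathcal M}\delta_{(x,t_x)}$. Moreover, some $v_0>0$ with $\nu([v_0,\infty))>0$ has the following property. If $\boldsymbol x\in\mathcal M$ has $v_x\ge v_0$ and lies in the growth region of no seed of speed less than $v_0$, then $\Phi_{\mathcal M}$ vanishes on $\{(y,t):|y-x|<v_0(t-t_x)\}$.

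No monotonicity or smallness is assumed. We show in Section 3 that, if $\nu_d<\infty$, then almost surely $\Phi_{\eta^u}$ is eventually constant on $A\times\mathbb R_+$ as $u\to\infty$, for every bounded $A$. The limit is denoted by $\Phi_\eta$.

Fix a convex body $W$ of unit volume, and put
$$W_n=n^{1/d}W,\qquad F_n=\Phi_\eta(W_n\times\mathbb R_+),\qquad \widehat F_n=\frac{F_n-\mathbf EF_n}{\sqrt{\operatorname{Var}F_n}}.$$

**Theorem 2.1.** *Assume (A)–(C), $\nu_{2d}<\infty$ and $\mathbf EF_1>0$. There is $C<\infty$ such that, for all large $n$,*
$$\max\{d_{\mathrm K}(\widehat F_n,N),d_{\mathrm W}(\widehat F_n,N)\}\le C\delta_n,\qquad \delta_n=\frac1{\sqrt n}+\int v^{2d}\min\Big\{1,\frac{v^d}{\sqrt n}\Big\}\nu(dv).$$

Here $\delta_n\to0$, and $\delta_n=O(n^{1-p/2})$ if $\nu_{pd}<\infty$ with $2<p\le3$. The bound has the same form as the classical one for $n$ independent copies of $v^d$. It rests on the following variance estimate.

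**Proposition 2.2.** *Under the same assumptions, $n^{-1}\operatorname{Var}F_n$ converges to a limit in $(0,\infty)$.*

If $F_n$ is integer-valued, the distribution function of $\widehat F_n$ is therefore constant on intervals of length of order $n^{-1/2}$. Thus the Kolmogorov rate $n^{-1/2}$ cannot be improved.

**Corollary 2.3.** *Let $\nu_{2d}<\infty$. In both crystallisation models, Theorem 2.1 and Proposition 2.2 apply to:*

1. *the number of accepted seeds in $W_n$ born by time $a<\infty$, if $\theta([0,a])>0$;*
2. *the volume of the part of $W_n$ covered by time $a<\infty$, if $\theta([0,a))>0$;*
3. *the total number of accepted seeds in $W_n$ (the case $a=\infty$), if $\theta([0,t])$ grows at most polynomially and, in the impenetrable model, the speeds are bounded away from zero.*

The next theorem shows that the exponents $2d$ and $3d$ are sharp. We must exclude simultaneous births, for which the number of crystals is simply Poisson.

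**Theorem 2.4.** *Let $F_n$ be as in part 1 or 3 of Corollary 2.3, with $d\ge2$ in the impenetrable model. Replace the moment assumption by $\nu_q<\infty$ for some $q>d$. Assume that the restriction of $\theta$ to $[0,a]$ is not concentrated at one point.*

*(i) If $\nu_{2d}=\infty$, then $\sup_b\mathbf P\{|F_n-b|\le M\sqrt n\}\to0$ for every $M$.*

*(ii) If $\nu_{2d}<\infty$ and $d_{\mathrm K}(\widehat F_n,N)=O(n^{1-p/2})$ for some $p\in(2,3]$, then $\nu_q<\infty$ for all $q<pd$.*

In the overgrowth model we also identify the limit below the threshold. Let $\pi(t)$ be the probability that a seed added to $\eta$ at $(0,t)$ is accepted, and set
$$\psi(s)=\lambda(B_1)\int_{[0,a]}(t-s)_+^d\,\pi(t)\,\theta(dt).$$

**Theorem 2.5.** *Consider the overgrowth model in the setting of Theorem 2.4. Suppose that $\nu\{v:v^d>y\}$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, and let $n\nu\{v:v^d>b_n\}\to1$. Then $(F_n-\mathbf EF_n)/b_n$ converges in distribution to the stable law with characteristic function*
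$$\exp\Big\{\kappa\int_0^\infty(e^{-\mathrm ity}-1+\mathrm ity)\,\alpha y^{-\alpha-1}dy\Big\},\qquad \kappa=\int_{[0,a]}\psi^\alpha\pi\,d\theta\in(0,\infty).$$

Two questions about impenetrable crystals remain open: the stable limit, and the infinite horizon with arbitrarily small speeds.

## 3. Variance estimation

Throughout, $\nu_d<\infty$, and the positive constants $c,C$ may change from line to line. Under (C1), seeds born after $a$ are irrelevant by (B), and we discard them. Thus $\theta([0,t])$ always grows at most polynomially.

We first bound the time during which a location can contribute. Under (C1), put $H\equiv\max\{a,1\}$ and choose an integer $u_0$ with $\nu((0,u_0])>0$.

Under (C2), choose an integer $u_0$ with $\nu([v_0,u_0])>0$, and $s_0\ge1$ with $\theta([0,s_0])>0$. A *guard* is a seed born by time $s_0$, with speed in $[v_0,u_0]$, such that no seed of speed less than $v_0$ is born by time $s_0$ within distance $v_0s_0$ of it. Put
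$$H(y)=s_0+v_0^{-1}\operatorname{dist}(y,\text{locations of guards}).$$

In both cases $H$ depends only on $\eta^{u_0}$, and $\Phi_{\mathcal M}$ vanishes on $\{(y,t):t>H(y)\}$ whenever $\mathcal M^{u_0}=\eta^{u_0}$. Disjoint cubes of side $3v_0s_0$ contain a guard in their middle third independently and with positive probability. Hence, for every unit cube $U$,
$$\mathbf P\{\sup\nolimits_UH\ge t\}\le Ce^{-ct}.\tag{3.1}$$

Let $u_k=2^ku_0$, $\eta_k=\eta^{u_k}$ and $\eta_{-1}=\varnothing$. The seeds of $\eta_k\setminus\eta_{k-1}$ have *level* $k$. For $k\ge1$, put $p_k=\nu((u_{k-1},u_k])$ and $q_k=p_ku_k^d$, and let $q_0=1$. Then $\sum_kq_k<\infty$. By the Borel–Cantelli lemma, for bounded $A$ only finitely many levels $k$ have a seed in $(A+B_{u_kt})\times[0,t]$. Together with (B) and (3.1), this proves that $\Phi_\eta$ exists.

Let $I_0=[0,1]$ and $I_j=(2^{j-1},2^j]$. A *type* is a pair $\tau=(k,j)$, and its scale is $L_\tau=u_k2^j$. Let $\Psi_\tau$ be the restriction of the signed measure $\Phi_{\eta_k}-\Phi_{\eta_{k-1}}$ to $\mathbb R^d\times I_j$. In the arguments of measures we abbreviate $A\times\mathbb R_+$ to $A$.

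Partition $\mathbb R^d$ into lattice cubes of side $L_\tau$. An *index* $i$ consists of a type $\tau=(k_i,j_i)$ and one such cube $Q_i$ meeting $W_n$. Writing $L_i=L_\tau$, we have
$$F_n=\sum_iX_i,\qquad X_i=\Psi_\tau(Q_i\cap W_n).$$
By (B), $X_i$ depends only on the seeds located in the closed concentric cube $Q_i^*$ of side $3L_i$. It vanishes unless $Q_i^*\times[0,2^{j_i}]$ contains a seed of level $k_i$. Write $i\sim l$ if $Q_i^*\cap Q_l^*\ne\varnothing$, and let $\beta_i$ be the number of unit lattice cubes in $Q_i$ that meet $W_n$.

**Lemma 3.1.** *Put $e_j=\exp(-c2^j)$ with $c$ small. For $r\le3$ and any indices, not necessarily distinct,*
$$\mathbf E\prod_{s=1}^r|X_{i_s}|\le C[i_1,\dots,i_r],\qquad [i_1,\dots,i_r]:=\prod_{s=1}^r\beta_{i_s}e_{j_{i_s}}\prod_{k\in\{k_{i_1},\dots,k_{i_r}\}}q_k,$$
*where each distinct level occurs once in the last product. Also, for every unit cube $U$,*
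$$\mathbf E|\Psi_{(k,j)}|(U)\le Cq_ke_j.\tag{3.2}$$

*Proof.* Let $i$ have type $(k,j)$. Summing over the $\beta_i$ relevant unit cubes, define
$$Y_i=\sum_U\mathbf 1\{\sup\nolimits_UH\ge2^{j-1}\}\big(1+\#\{\text{seeds in }U\times[0,2^j]\}\big).$$
By (A), $|X_i|\le2Y_i$. For $k\ge1$ we have $|X_i|\le2Y_i\mathbf 1\{\xi_i\ge1\}$, where $\xi_i$ counts the level-$k$ seeds in $Q_i^*\times[0,2^j]$. Clearly $\mathbf E\xi_i\le Cq_k2^{Cj}$. The Minkowski and Cauchy–Schwarz inequalities and (3.1) give $\|Y_i\|_3\le C\beta_ie^{-c2^j}$.

For each distinct positive level, keep one indicator, bound it by $\xi_i$, and apply the multivariate Mecke formula [10, Theorem 4.4]. This adds at most three seeds of speed greater than $u_0$. They leave $H$ unchanged and multiply each $Y_i$ by at most four. Hölder's inequality gives the first claim, after decreasing $c$ to absorb the powers of $2^j$. The same argument for one unit cube gives (3.2). ∎

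Since the $q_k$ are bounded, splitting a tuple into groups and multiplying their weights gives at most $C[i_1,\dots,i_r]$. The lemma therefore also bounds the corresponding moments of $\bar X_i=X_i-\mathbf EX_i$, and products of such moments.

Call a tuple *connected* if it is connected under $\sim$. Fix its types, and let $L$ be the largest scale. The sum of $\prod_s\beta_{i_s}$ over such tuples is at most $CnL^{(r-1)d}$, because all the cubes lie within distance $CL$ of the first. If $k$ is the top level, then $L\le u_k2^{\sum_sj_{i_s}}$. Summing over the time indices and the lower levels gives
$$\sum_{\text{connected, top level }k}[i_1,\dots,i_r]\le Cn\,q_ku_k^{(r-1)d},\qquad r=1,2,3.\tag{3.3}$$

If $\nu_{2d}<\infty$, some triples satisfy a better bound:
$$\sum_{\substack{i\sim l\\k_i,k_l<k}}\ \sum_{\substack{m\sim i\text{ or }m\sim l\\k_m=k}}[i,l,m]\le Cn\,q_ku_k^d.\tag{3.4}$$
Indeed, the inner sum is at most $Cq_ku_k^d\,2^{d(j_i+j_l)}[i,l]$. The remaining sum over pairs is $O(n)$ as in (3.3), since $\sum_kq_ku_k^d<\infty$.

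These estimates hold with the same constants for $\eta^u$, $u\ge u_0$. Put $F_n^u=\Phi_{\eta^u}(W_n)$. Then
$$\operatorname{Var}F_n^u\le Cn\Big(1+\int_{v\le u}v^{2d}\nu(dv)\Big),\qquad \mathbf E|F_n-F_n^u|\le Cn\int_{v>u/2}v^d\nu(dv).\tag{3.5}$$
For the second bound, compare both variables with $F_n^{u_k}$, where $u_k\le u<u_{k+1}$.

For the rest of this section we make the assumptions of Theorem 2.1 and take $n$ large. Let $K$ be the largest $k$ with $u_k^d\le\sqrt n$. Then
$$\sum_{k>K}q_ku_k^d\le C\delta_n,\qquad\sum_{k\le K}q_ku_k^{2d}\le C\sqrt n\,\delta_n.\tag{3.6}$$
Set $\Lambda=n^{7/(8d)}$ and $S=\sum_{i:L_i\le\Lambda}X_i$.

**Lemma 3.2.** *We have*
$$\mathbf P\{F_n\ne S\}\le Cn^{-1/2},\quad\mathbf E|F_n-S|\le C\sqrt n\,\delta_n,\quad|\operatorname{Var}F_n-\operatorname{Var}S|\le Cn\delta_n.$$

*Proof.* By (3.1), $H\le h:=C\log n$ on $W_n$ with probability at least $1-1/n$. On this event an omitted type can contribute only if $u_k>\Lambda/(2h)$ and a level-$k$ seed lies in $(W_n+B_{2hu_k})\times[0,2h]$. The expected number of such seeds is at most
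$$h^C\sum_{u_k>\Lambda/(2h)}p_k(n+u_k^d)\le h^{C}(n\Lambda^{-2d}+\Lambda^{-d})=o(n^{-1/2}).$$

For the other two bounds, single indices and adjacent pairs with top level above $K$ are handled by (3.3) and (3.6). An omitted type with $k\le K$ has $2^j\ge n^{3/(8d)}$, so the factors $e_j$ make the remaining contribution $O(1)$. ∎

We next show that erasing the seeds in a box changes the statistic. Positivity of the mean is enough for this.

**Lemma 3.3.** *There are a cube $A$ and $t_1<\infty$ such that $D=A\times[0,t_1]\times(0,\infty)$ satisfies $\mu(D)\ge1$ and the following holds. If $\Psi'_\tau$ is defined from $\eta\setminus D$, then*
$$\Delta_D=\sum_\tau(\Psi_\tau-\Psi'_\tau)(\mathbb R^d)$$
*converges absolutely in $L^1$, and $\mathbf E\Delta_D>0$.*

*Proof.* Let $A$ be a lattice cube of side $\ell$. Under (C2), define a horizon $H'$ using only the guards farther than $v_0s_0$ from $A$. It is valid for $\eta\setminus D$. It satisfies (3.1) uniformly in $\ell$ for unit cubes outside $A$, since each of these lies in a half-space not overlapping $A$. So in both cases (3.2) holds for $\Psi'_\tau$, uniformly in $\ell$ outside $A$, and with constants depending on $\ell$ inside $A$.

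By (B), $\Psi_\tau=\Psi'_\tau$ outside $A+B_{L_\tau}$. Since $\sum_\tau q_ke_jL_\tau^d<\infty$, the series converges absolutely in $L^1$. At most $C\ell^{d-1}L_\tau^d$ unit cubes lie within distance $L_\tau$ of $\partial A$. Therefore
$$\mathbf E\Delta_D\ge\ell^d\,\mathbf EF_1-\mathbf E\Phi_{\eta\setminus D}(A)-C\ell^{d-1}.$$

Under (C1), take $t_1=a$. By (B) and $\Phi_\varnothing=0$, the measure $\Psi'_\tau$ vanishes on the part of $A$ farther than $L_\tau$ from $\partial A$. The middle term is then $O(\ell^{d-1})$. Under (C2), that term is at most the expected number of seeds born in $A$ between $t_1$ and $\sup_AH'$, which tends to zero as $t_1\to\infty$. It remains to choose $\ell$ large and, under (C2), then $t_1$ large. ∎

**Lemma 3.4.** *There are $c,t_*>0$ such that, for all large $n$, every cube $E$ of side $20\Lambda$ and all $|t|\le t_*$, almost surely*
$$\big|\mathbf E[e^{\mathrm itS}\mid\text{the seeds located in }E]\big|\le\rho_n(t):=e^{-cnt^2}+e^{-cn^{1/8}}.$$

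*Proof.* Choose at least $cn^{1/8}$ cubes of side $\Lambda$ in $W_n$, called *blocks*. We require them to be at distance at least $C\Lambda$ from each other, from $E$ and from $\partial W_n$, with $C$ large. Fill each block in the same way with translates $A_r$ of $A$, on a grid of spacing $R\ge10\ell$. The large constant $R$ is fixed below.

Let $D_r$ be the corresponding translates of $D$. We generate $\eta\cap D_r$ from a Poisson sample $\zeta_r$ conditioned to be nonempty and an independent Bernoulli *switch* $\varepsilon_r$ with mean $1-e^{-\mu(D)}$. The sample is kept if $\varepsilon_r=1$ and erased otherwise. Let $\mathcal G$ be generated by the $\zeta_r$ and the seeds outside $\bigcup_rD_r$. The configuration $\eta^+$ with all switches on has intensity at most $2\mu$.

Under (C2), define $H'$ from the guards farther than $v_0s_0$ from all $A_r$. Under (C1), let $H'=H$. This horizon is valid for every setting of the switches, and satisfies (3.1) uniformly in large $R$.

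Call an index $i$ of type $(k,j)$ *active* if $\sup_{Q_i}H'\ge2^{j-1}$ and $\eta^+$ has a level-$k$ seed in $Q_i^*\times[0,2^j]$. If $i$ is inactive, then $X_i=0$ for every setting. The probability of being active is at most
$$a_\tau=C\min\{q_k2^{Cj},\ L_\tau^de^{-c2^j}\}.$$
Splitting at $2^j=C(k+1)$ gives $\sum_ja_{(k,j)}\le Cq_k(k+1)^C+Ce^{-k}$. Hence $\sum_\tau a_\tau<\infty$.

Call switch $r$ *clean* if no active index with $R/10<L_i\le\Lambda$ has $Q_i^*\cap A_r\ne\varnothing$. Only boundedly many cubes of each type are involved. So $r$ fails to be clean with probability at most $C\sum_{L_\tau>R/10}a_\tau$, which tends to zero as $R\to\infty$.

Let $\Delta_r$ be the change in $\sum_{L_i\le R/10}X_i$ when switch $r$ is turned on. Each $Q_i^*$ in this sum meets at most one $A_r$, so $\Delta_r$ is $\mathcal G$-measurable. As $R\to\infty$, its law converges to that of $\Delta_D$ given $\eta\cap D\ne\varnothing$. By Lemma 3.3, this law is not concentrated at zero. We may therefore fix $R$, $M$ and $p>0$ so that each switch is *useful*, meaning clean with $1/M\le|\Delta_r|\le M$, with probability at least $p$.

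The proportions of useful switches in different blocks are independent, and they are independent of the seeds located in $E$. By Hoeffding's inequality, there are at least $cn$ useful switches, except with probability $e^{-cn^{1/8}}$. Given $\mathcal G$ and the other switches,
$$S=\text{constant}+\sum_{r\text{ useful}}\varepsilon_r\Delta_r.$$
For $|t|\le1/M$, each summand has a characteristic function of modulus at most $e^{-ct^2}$. Multiplying these bounds proves the lemma. ∎

*Proof of Proposition 2.2.* The random measures $\Psi_\tau$ and $\Psi_{\tau'}$ are jointly stationary, have finite range of dependence, and have locally square integrable variation. Hence $n^{-1}\operatorname{Cov}(\Psi_\tau(W_n),\Psi_{\tau'}(W_n))$ converges. The bounds leading to (3.3) dominate these ratios by a summable function of $(\tau,\tau')$. So $n^{-1}\operatorname{Var}F_n$ has a finite limit.

Lemma 3.4 with $t=n^{-1/2}$ gives
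$$1-\frac{\operatorname{Var}S}{2n}\le|\mathbf Ee^{\mathrm iS/\sqrt n}|\le e^{-c}+o(1).$$
By Lemma 3.2, the limit is positive. ∎

## 4. Proofs of the theorems

We use Esseen's smoothing and concentration inequalities [13]. For a random variable $Y$ with characteristic function $\varphi_Y$ and any $M>0$, they state that
$$d_{\mathrm K}(Y,N)\le C\int_0^M|\varphi_Y(t)-e^{-t^2/2}|\frac{dt}t+\frac CM,\qquad\sup_b\mathbf P\{|Y-b|\le M\}\le CM\int_0^{1/M}|\varphi_Y(t)|\,dt.\tag{4.1}$$

*Proof of Theorem 2.1.* Let $\bar S=S-\mathbf ES$ and $\sigma_n^2=\operatorname{Var}S$. By Proposition 2.2 and Lemma 3.2, $\sigma_n^2$ is of order $n$, and it suffices to treat $\bar S/\sigma_n$. All indices below have scale at most $\Lambda$. Put
$$Z_i=\sum_{l\sim i}\bar X_l,\qquad Z_{il}=\sum_{m\sim i\text{ or }m\sim l}\bar X_m,\qquad V_{il}=\bar X_i\bar X_l-\mathbf E\bar X_i\bar X_l.$$
Then $\bar X_i$ is independent of $\bar S-Z_i$, and $V_{il}$ is independent of $\bar S-Z_{il}$. So, for $g$ with bounded first and second derivatives,
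$$\begin{aligned}\mathbf E[\bar Sg(\bar S)-\sigma_n^2g'(\bar S)]={}&\sum_i\mathbf E\big[\bar X_i\big(g(\bar S)-g(\bar S-Z_i)-Z_ig'(\bar S)\big)\big]\\&+\sum_{i\sim l}\mathbf E\big[V_{il}\big(g'(\bar S)-g'(\bar S-Z_{il})\big)\big].\end{aligned}\tag{4.2}$$

Write $Z_i=Z_i'+Z_i''$, where $Z_i'$ collects the levels up to $K$. The factor multiplying $\bar X_i$ is bounded by $\frac12\|g''\|_\infty|Z_i'|^2+2\|g'\|_\infty|Z_i''|$. We use this bound when $k_i\le K$, and the bound $2\|g'\|_\infty|Z_i|$ otherwise. The factor multiplying $V_{il}$ is bounded by $\|g''\|_\infty|Z_{il}|$ when $k_i,k_l\le K$, and by $2\|g'\|_\infty$ otherwise.

After expansion, $\|g'\|_\infty$ multiplies only adjacent pairs with top level above $K$. Likewise, $\|g''\|_\infty$ multiplies only connected triples with top level at most $K$, and the triples in (3.4) with $k>K$. By Lemma 3.1, (3.3), (3.4) and (3.6), the expected absolute values of the integrands on the right of (4.2) sum to at most
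$$C\delta_n\big(n\|g'\|_\infty+n^{3/2}\|g''\|_\infty\big).\tag{4.3}$$

Stein's method bounds $d_{\mathrm W}(Y,N)$ by the supremum of $|\mathbf E[Yf(Y)-f'(Y)]|$ over $f$ with $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$. Taking $g(x)=f(x/\sigma_n)/\sigma_n$ proves the Wasserstein bound.

Now take $g(x)=e^{\mathrm itx}$ and let $\varphi(t)=\mathbf Ee^{\mathrm it\bar S}$. Each integrand on the right of (4.2) is $e^{\mathrm it\bar S}$ times a variable determined by the seeds located in a cube of side $20\Lambda$. Conditioning on these seeds and using Lemma 3.4 gains a factor $\rho_n(t)$ in (4.3). Thus, for $0\le t\le t_*$,
$$|\varphi'(t)+\sigma_n^2t\varphi(t)|\le C\delta_n(nt+n^{3/2}t^2)\rho_n(t).$$
Decrease $c$ in $\rho_n$ so that $cn\le\sigma_n^2/2$. Integrating with the factor $e^{\sigma_n^2t^2/2}$ gives
$$|\varphi(t)-e^{-\sigma_n^2t^2/2}|\le C\delta_n(nt^2+n^{3/2}t^3)\rho_n(t).$$
The integral of the right side against $dt/t$ over $[0,t_*]$ is $O(\delta_n)$. The first inequality in (4.1), with $M=t_*\sigma_n$, finishes the proof. ∎

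We turn to the crystallisation models. Parts (c) and (d) of the next lemma justify the definition (2.1).

**Lemma 4.1.** *For a finite nonempty configuration, the following hold.*

*(a) The functions $T_1,\dots,T_r$ are continuous, and the infimum in (2.1) is attained when it is finite.*

*(b) Let $\gamma$ be $w_k$-Lipschitz on $[s',s'']$ with $s<T_{k-1}(\gamma(s))$ throughout, and let $l\ge k$. If $T_l(\gamma(s'))\le s'$, then $T_l(\gamma(s''))\le s''$.*

*(c) Every $y$ is reached at time $T(y)$ by a route from an accepted seed along which $T(\gamma(s))=s$.*

*(d) Let $\gamma$ be a $w_k$-Lipschitz path from a seed of speed $w_k$. Suppose that it never meets a slower crystal, that is, $T_{k-1}(\gamma(s))=T(\gamma(s))\le s$ holds for no $s$. Then $T(\gamma(s))\le s$ for all $s$.*

*Proof.* We prove (a) and (b) for $T_l$ by induction on $l$. Since $T_{l-1}$ is continuous or identically infinite, the infimum is attained by the Arzelà–Ascoli theorem. In (b), if $T_{l-1}(\gamma(s))\le s$ for some $s$, then $l>k$, and the induction hypothesis applies from time $s$ on. Otherwise some $l$-route reaches $\gamma(s')$ by time $s'$, and it can wait there and then follow $\gamma$. This proves (b). Applied to straight paths with $k=1$, it shows that $T_l$ is $1/w_1$-Lipschitz.

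For (c), take the least $k$ with $T_k(y)=T(y)$ and an optimal $k$-route $\gamma$. Along it $T(\gamma(s))\le s$. Suppose that $T(\gamma(s'))\le s'-\delta$ for some $s'$ and $\delta>0$. Then (b), applied to the rest of the route run $\delta$ earlier, gives the contradiction $T(y)\le T(y)-\delta$.

In (d), the inequality holds at the start. Let $s'$ be the last time up to which it holds. If $s'$ is not the end of the path, then $T(\gamma(s'))=s'$ by continuity, and so $T_{k-1}(\gamma(s'))>s'$. By (b) the inequality extends beyond $s'$, a contradiction. ∎

*Proof of Corollary 2.3.* Suppose that all speeds are at most $u$, and consider the backward cone $\{(z,s):|z-y|\le u(t-s)\}$. Any seed whose growth region meets this cone lies in it, and any route ending in the cone stays in it. By induction on birth times in the first model, and on speeds in the second, acceptance and coverage within the cone depend only on the seeds in it. This extends both models to all configurations with bounded speeds.

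Let $\Phi_{\mathcal M}$ count the accepted seeds born by time $a$, or let it be Lebesgue measure on the set covered by time $a$, placed at time $a$. Then (A) and (B) hold, and so does (C1) if $a<\infty$. A seed lying in no growth region is accepted, and the probability of this is positive because $\nu_d<\infty$. It follows that $\mathbf EF_1>0$.

It remains to check (C2). In the overgrowth model, a seed as in (C2) is either accepted or covered by an accepted seed of speed at least $v_0$. Either way, its cone of speed $v_0$ lies in an accepted growth region. In the impenetrable model, let $v_0>0$ be a lower bound for the speeds. Lemma 4.1(b) with $k=1$ gives $T(y)\le t_x+|y-x|/v_0$ for every seed $\boldsymbol x$. ∎

From now on we are in the setting of Theorem 2.4. For a seed $\boldsymbol x$ with $v_x>u\ge u_0$, let $\Delta(\boldsymbol x,u)$ be the total mass of $\Phi_{\eta^u\cup\{\boldsymbol x\}}-\Phi_{\eta^u}$.

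To localise this change, let $\mathcal H(x,k)$ be the event that $H(y)\le k+C_1\log(1+|y-x|)$ for all $y$. By (3.1), for large $C_1$ its probability tends to one as $k\to\infty$. On this event, $|y-x|\le uH(y)$ implies
$$H(y)\le h(k,u):=C_2(k+\log u).$$
Together with (B), this gives the following.

**Confinement.** *On $\mathcal H(x,k)$, let $\mathcal M$ have speeds at most $u$ and $\mathcal M^{u_0}=\eta_0$, and put $h=h(k,u)$. Inserting a seed at $x$ with speed in $(u_0,u]$ changes $\Phi_{\mathcal M}$ only on $B_{uh}(x)\times[0,h]$. The change depends only on the seeds in $B_{2uh}(x)\times[0,h]$.*

**Lemma 4.2.** *In the overgrowth model, let $\boldsymbol x=(0,s,v)$ with $s\le a$, and let $\chi$ indicate that $\boldsymbol x$ is accepted in $\eta^u\cup\{\boldsymbol x\}$. Then, uniformly in $s$ and in $v>u$,*
$$\mathbf E|v^{-d}\Delta(\boldsymbol x,u)+\chi\psi(s)|\to0\qquad\text{as }u\to\infty.$$

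*Proof.* A rejected seed has no effect. An accepted one affects the others exactly as erasing all seeds in $G_{\boldsymbol x}$ would. So $\Delta(\boldsymbol x,u)=\chi(1+\Delta')$, where $\Delta'$ is the total mass of $\Phi_{\eta^u\setminus G_{\boldsymbol x}}-\Phi_{\eta^u}$. By (B), this difference is supported by $\{(y,t):|y|\le2vt\}$.

The horizon $H$ remains valid after the erasure, because an erased guard has its cone inside $G_{\boldsymbol x}$, where no seeds remain. Hence (3.2) applies to both configurations. Replacing $u$ by $u_J\le u$ and ignoring times after $2^J$ therefore changes $v^{-d}\Delta'$ in $L^1$ by at most
$$C\sum_{\max\{k,j\}>J}q_ke_j2^{jd},\tag{4.4}$$
which tends to zero as $J\to\infty$.

Fix $J$. Outside $G_{\boldsymbol x}$, the two measures can now differ only where $t\ge s$ and $v(t-s)\le|y|\le v(t-s)+u_J2^J$. This layer contains $O(v^{d-1})$ seeds on average. Inside $G_{\boldsymbol x}$, the first measure vanishes. The mass of the second has variance $O(v^d)$, by the finite range of dependence. Its mean divided by $v^d$ differs from $\psi(s)$ by at most (4.4). Let $u\to\infty$ and then $J\to\infty$. ∎

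For impenetrable crystals we need short paths around obstacles. We use a bound of Gouéré and Marchand [7], in the form stated in [8, Section 3.1]. Let $d\ge2$, and consider a Poisson process of balls whose centres and radii have intensity $\lambda\otimes m$, with $m$ finite. Let $\Gamma_x$ be the supremum, over polygonal paths from $x$ through distinct centres, of the sum of the radii divided by the length of the path. Then
$$\mathbf E\Gamma_x\le C_d\int_0^\infty m((r,\infty))^{1/d}\,dr.\tag{4.5}$$

**Lemma 4.3.** *Let $d\ge2$ and suppose that the family of balls is locally finite. If $\Gamma_x,\Gamma_y\le1/100$, then $x$ and $y$ are joined by a path of length at most $2|x-y|$ that avoids the interiors of all the balls.*

*Proof.* Intersect the balls with a plane containing $x$ and $y$, and discard discs contained in other discs. Take a finite connected family of discs whose balls have total radius $R$. Their circles, together with one segment from each circle to the centre of its ball, form a connected graph of length at most $8R$. A connected graph can be traversed from any of its points by a walk of twice its length.

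If $x$ were in the convex hull of this family, it could be joined to the graph by a segment of length at most $2R$. This would give $R\le20R\,\Gamma_x$, which is false. The same holds for $y$. So no finite cluster of discs covers or encloses $x$ or $y$.

If a finite family is connected together with the segment $[x,y]$, the same construction gives $R\le2\Gamma_x(|x-y|+8R)$, and so $R\le|x-y|/42$. By local finiteness, the clusters meeting the segment consist of finitely many discs, and their total perimeter is less than $|x-y|$. Follow the segment, passing each cluster along its outer boundary. ∎

Let $t_0$ be the least point of the support of $\theta$.

**Lemma 4.4.** *In both models there are $s_1\in(t_0,a)$ and $c>0$ such that, for all large $k$ and every seed $\boldsymbol x$ of level $k$ with $t_0\le t_x\le s_1$,*
$$\mathbf P\{\Delta(\boldsymbol x,u_{k-1})\le-cu_k^d\}\ge c.$$

*Proof.* Choose finite $t_0<s_2<s_3\le a$ with $\theta((s_2,s_3])>0$. A point $(y,t)$ with $t\le s_3$ lies in no growth region of $\eta$ with probability at least some $c_0>0$. In the overgrowth model this gives $\mathbf P\{\chi=1\}\ge c_0$ and $\psi(s)\ge\psi(s_2)>0$ for $s\le s_2$, so Lemma 4.2 proves the claim.

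In the impenetrable model, take $\delta>0$ with $t_0+2\delta\le s_2$ and put $s_1=t_0+\delta$. Attach the ball $B_{2\delta v_z}(z)$ to every seed $\boldsymbol z\in\eta$ born by time $t_0+2\delta$. Outside the interiors of these balls, the cover time for $\eta_{k-1}$ is at least $t_0+2\delta$. Since $\nu$ has a moment of order greater than $d$, the right side of (4.5) is $O(\delta)$. Fix $\delta$ so small that, for any fixed $y$, the path in Lemma 4.3 exists with probability at least $1-c_0/2$.

Let $\xi$ count the level-0 seeds $\boldsymbol y$ in $B_{\delta v_x/2}(x)\times(s_2,s_3]$ that lie in no growth region of $\eta$ and are joined to $x$ by such a path. The Mecke formula gives $\mathbf E\xi\ge cu_k^d$, while $\mathbf E\xi^2\le Cu_k^{2d}$.

Each of these seeds is accepted in $\eta_{k-1}$. It is rejected once $\boldsymbol x$ is added, since $\boldsymbol x$ reaches it by time $t_0+2\delta$. As $\boldsymbol x$ is the fastest seed, (2.1) shows that adding it can only lower $T$, so no rejected seed becomes accepted. Hence $\Delta(\boldsymbol x,u_{k-1})\le1-\xi$, and the Paley–Zygmund inequality completes the proof. ∎

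*Proof of Theorem 2.4.* Put $h_l=h(l,u_l)$, $r_l=u_lh_l$ and $\mathcal C_l(x)=B_{2r_l}(x)\times[0,h_l]$.

(i) Generate the seeds of positive level by thinning a Poisson process $\omega$ of twice their intensity with fair coins. Fix a large $k_0$. Call $\boldsymbol x\in\omega$ of level $k\ge k_0$ *isolated* if $t_x\le s_1$, the event $\mathcal H(x,k)$ holds, and for every $l\ge k$ the cylinder $\mathcal C_l(x)$ contains no other seed of $\omega$ of level $l$. This property does not depend on the coins. A level-$k$ seed added to $\omega$ by time $s_1$ is isolated with probability at least
$$\mathbf P(\mathcal H(0,k))-C\sum_{l\ge k}q_ll^C,$$
which tends to one as $k\to\infty$.

Let $\boldsymbol x$ be isolated. Applying confinement successively for $l=k,k+1,\dots$ shows that retaining $\boldsymbol x$ changes $\Phi_{\eta_l}$ exactly as inserting it changes $\Phi_{\eta_{k-1}}$. So its coin changes $F_n$ by $\Delta_{\boldsymbol x}=\Delta(\boldsymbol x,u_{k-1})$, provided that $B_{r_k}(x)\subset W_n$.

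Moreover, $\Delta_{\boldsymbol x}$ does not depend on the coin of any isolated seed. Indeed, a seed $\boldsymbol y$ of lower level in $\mathcal C_k(x)$ is not isolated, because $\boldsymbol x$ lies in $\mathcal C_k(y)$.

Conditioning on everything except the coins of isolated seeds now gives
$$|\mathbf Ee^{\mathrm itF_n/\sqrt n}|\le\mathbf E\prod_{\boldsymbol x}\Big|\cos\frac{t\Delta_{\boldsymbol x}}{2\sqrt n}\Big|\le\mathbf E\exp\Big\{-\frac{t^2}{8n}\sum_{\boldsymbol x}\Delta_{\boldsymbol x}^2\Big\}$$
for large $n$. Here $\boldsymbol x$ runs over the isolated seeds of level $k\le J$ with $B_{r_k}(x)\subset W_n$ and $|\Delta_{\boldsymbol x}|\le J$, for any fixed $J$.

By the spatial ergodic theorem, $n^{-1}\sum_{\boldsymbol x}\Delta_{\boldsymbol x}^2$ converges to its mean per unit volume. By the Mecke formula and Lemma 4.4, as $J\to\infty$ this mean increases to at least $c\sum_{k\ge k_0}p_ku_k^{2d}=\infty$. So the characteristic function of $F_n/\sqrt n$ tends to zero at every $t\ne0$. The second inequality in (4.1) gives (i).

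(ii) Fix $\gamma\in(0,1/4)$. For large $k$ let $n=\lceil u_k^{2d/(1+2\gamma)}\rceil$, so that $u_k^d$ is of order $n^{1/2+\gamma}$. Choose $h=Ck\ge h_k$ such that, for $x\in W_n$, the event $\mathcal H(x,k)$ implies $H\le h$ on $W_n$.

For all $l\ge k$, consider the level-$l$ seeds in $(W_n+B_{u_lh})\times[0,h]$. Their expected total number is at most $h^Cnu_k^{-2d}$, which tends to zero. So, with probability at least $cnp_k$, there is exactly one such seed $\boldsymbol x$, and it has level $k$, birth time $t_x\le s_1$ and $B_{r_k}(x)\subset W_n$.

Condition on this event and on $\boldsymbol x$, which does not change the law of $\eta_{k-1}$. On $\mathcal H(x,k)$ we then have
$$F_n=F_n^{u_{k-1}}+\Delta(\boldsymbol x,u_{k-1}).$$
By (3.5), $(F_n^{u_{k-1}}-\mathbf EF_n)/\sqrt n$ is bounded in $L^2$. Lemma 4.4 therefore yields
$$\mathbf P\{\widehat F_n\le-cn^\gamma\}\ge cnp_k.$$
The assumed rate bounds the left side by $Cn^{1-p/2}$. Hence $p_k\le Cu_k^{-pd/(1+2\gamma)}$. As $\gamma$ may be arbitrarily small, (ii) follows. ∎

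*Proof of Theorem 2.5.* Fix $0<\varepsilon<M$, and put $u=(\varepsilon b_n)^{1/d}$ and $u'=(Mb_n)^{1/d}$. By (3.5) and Karamata's theorem,
$$\limsup_n\frac{\operatorname{Var}F_n^u}{b_n^2}\le C\varepsilon^{2-\alpha},\qquad\limsup_n\frac{\mathbf E|F_n-F_n^{u'}|}{b_n}\le CM^{1-\alpha}.\tag{4.6}$$
The same estimates show that $Y_n=(F_n^{u'}-F_n^u)/b_n$ is bounded in $L^2$.

Let $h=C\log n$ with $C$ large. Call a seed *large* if it is born by time $h$ and has speed in $(u,u']$. The expected number of large seeds in $W_n$ is at most a power of $\log n$, and $(u'h)^d\le n^{1-c}$ because $\alpha>1$. So, with probability tending to one, $\mathcal H(0,\lceil\log n\rceil)$ holds, and the large seeds within distance $3u'h$ of $W_n$ are farther than $3u'h$ from each other and from $\partial W_n$. On this event, (B) and confinement give
$$b_nY_n=\sum_{\boldsymbol x\text{ large},\ x\in W_n}\Delta(\boldsymbol x,u).$$

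Let $\chi_{\boldsymbol x}$ indicate that $\boldsymbol x$ is accepted in $\eta^u\cup\{\boldsymbol x\}$. By (3.1), $\mathbf P\{\chi_{\boldsymbol x}=1\}\le Ce^{-ct_x}$, and $\Delta(\boldsymbol x,u)=0$ when $\chi_{\boldsymbol x}=0$. Since $n\nu((u,u'])$ is bounded, the Mecke formula, Lemma 4.2 and dominated convergence give
$$\mathbf E\sum_{\boldsymbol x\text{ large},\ x\in W_n}\min\Big\{1,\ \frac{|\Delta(\boldsymbol x,u)+\chi_{\boldsymbol x}\psi(t_x)v_x^d|}{b_n}\Big\}\to0.$$

Given large seeds separated as above, the $\chi_{\boldsymbol x}$ are independent by (B), and their means converge to $\pi(t_x)$. Therefore $Y_n$ converges in distribution to $-\sum\psi(s)y$, where the sum is over a Poisson process on $[0,a]\times(\varepsilon,M]$ with intensity $\pi(s)\theta(ds)\,\alpha y^{-\alpha-1}dy$. The means converge as well, by the $L^2$ bound.

As $\varepsilon\to0$ and $M\to\infty$, these compound Poisson laws, once centred, converge to the stated stable law. Together with (4.6), this proves the convergence. Finally, $\kappa<\infty$ because $\pi(t)\le Ce^{-ct}$ on $[0,a]$, and $\kappa>0$ because $\pi$ and $\psi$ are positive on $[t_0,s_1]$. ∎

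## References

[1] F. Avram and D. Bertsimas. On central limit theorems in geometrical probability. *Ann. Appl. Probab.* 3, 1993.

[2] A. D. Barbour, M. Karoński and A. Ruciński. A central limit theorem for decomposable random variables with applications to random graphs. *J. Combin. Theory Ser. B* 47, 1989.

[3] C. Bhattacharjee, I. Molchanov and R. Turin. Central limit theorem for a birth-growth model with Poisson arrivals and random growth speed. arXiv:2107.06792.

[4] B. Błaszczyszyn, D. Yogeshwaran and J. E. Yukich. Limit theory for Lipschitz-localized statistics in random geometric models. arXiv:2605.28430.

[5] S. N. Chiu and M. P. Quine. Central limit theory for the number of seeds in a growth model in $\mathbb R^d$ with inhomogeneous Poisson arrivals. *Ann. Appl. Probab.* 7, 1997.

[6] J. Fischer. Quantitative normal approximation for sums of random variables with multilevel local dependence structure. arXiv:1905.10273.

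[7] J.-B. Gouéré and R. Marchand. Continuous first-passage percolation and continuous greedy paths model: linear growth. *Ann. Appl. Probab.* 18, 2008.

[8] J.-B. Gouéré and M. Théret. Positivity of the time constant in a continuous model of first passage percolation. *Electron. J. Probab.* 22, 2017.

[9] K. Kobayashi and K. Sugihara. Crystal Voronoi diagram and its applications. *RIMS Kôkyûroku* 1185.

[10] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2018.

[11] M. D. Penrose and Y. Peres. Local central limit theorems in stochastic geometry. *Electron. J. Probab.* 16, 2011.

[12] M. D. Penrose and J. E. Yukich. Limit theory for random sequential packing and deposition. *Ann. Appl. Probab.* 12, 2002.

[13] V. V. Petrov. *Sums of Independent Random Variables*. Springer, 1975.

[14] B. F. Schaudt and R. L. Drysdale. Multiplicatively weighted crystal growth Voronoi diagrams. *Proc. 7th Annual Symposium on Computational Geometry*, 1991.

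[15] A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25, 1980.

[16] T. Trauthwein and J. E. Yukich. Second-order Poincaré inequalities and localization on the Poisson space. arXiv:2605.23292.
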